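\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{Prop}{Proposition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathcal R}
\newcommand{\VV}{\mathfrak V}
\newcommand{\UU}{\mathfrak U}
\newcommand{\x}{\mathbf x}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[On varieties of groups with prescribed lattices of subvarieties]
{On varieties of groups with prescribed lattices of subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
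We prove that the submodule lattice of every countable module is
anti-isomorphic to an interval in the lattice of varieties of groups.
If the module is Noetherian, this interval can be made the lattice of all
nonabelian subvarieties of a variety in which all periodic groups are
abelian. We also construct a variety of groups of height 4 with infinitely
many subvarieties, describe the distributive intervals of the lattice of
group varieties, and show that the elementary theory of this lattice is
equivalent to second-order arithmetic.
\end{abstract}
\maketitle

\section{Introduction}

Ol'shanskii \cite{O85} answered a question of Hanna Neumann
\cite[Problem 5]{N67} by finding a nonabelian variety of groups whose
finite members are abelian. Varieties of this kind turned out to be a
source of information on the lattice of group varieties. Kozhevnikov
\cite{Ko12} obtained continuum many periodic varieties whose subvarieties
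form a three-element chain. Ivanov and Storozhev \cite{IS04} obtained
continuum many covers of the variety of all abelian groups, none of which
contains a nonabelian periodic group. In both cases the lattice of
nonabelian subvarieties is a single point. The purpose of this article is
to show that this lattice can be prescribed to a large extent.

Modules are left modules over associative rings with identity, and
$\Sub M$ is the lattice of submodules of $M$. The variety generated by a
group $H$ is denoted by $\var H$. Our main results are as follows.

\begin{theorem}\label{T1}
There is a number $p_0$ with the following property. Let $p=0$ or let
$p\ge p_0$ be a prime, and let $M$ be a countable Noetherian module with
$pM=0$. Then there is a perfect $2$-generator group $H$ such that
\begin{enumerate}
\item[(a)] the quotient $S$ of $H$ by its center is an infinite simple
group; $S$ is torsion-free if $p=0$, and $H$ has exponent $p$ if $p>0$;
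\item[(b)] every nonabelian group in $\var H$ has a subgroup that maps
onto $S$;
\item[(c)] the nonabelian subvarieties of $\var H$ form the interval
$[\var S,\var H]$, and this interval is anti-isomorphic to $\Sub M$.
\end{enumerate}
\end{theorem}

By (a) and (b), all finite groups in $\var H$ are abelian, and so are all
periodic groups if $p=0$. Every abelian subvariety of $\var H$ lies in
$\var S$. Thus Theorem \ref{T1} describes the whole lattice of
subvarieties: it is the dual of $\Sub M$ placed on top of the lattice of
abelian varieties if $p=0$, and on top of a two-element chain if $p>0$.
We do not know whether the Noetherian condition can be dropped here. For
intervals it is not needed.

\begin{theorem}\label{T2}
There are proper varieties of groups $\UU\subset\VV$ such that the
interval $[\UU,\VV]$ is anti-isomorphic to the lattice of left ideals of
the group ring $\Z[\GL_2(\Z)]$. For every countable module $M$, some
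subinterval of $[\UU,\VV]$ is anti-isomorphic to $\Sub M$.
\end{theorem}

Recall that the {\em height} of a variety is the length of its lattice of
subvarieties. A locally finite variety of groups of finite height is
generated by a finite group, so it has finitely many subvarieties by the
Oates--Powell theorem \cite[Chapter 5]{N67}. This fails without local
finiteness.

\begin{corollary}\label{C1}
For every prime $p\ge p_0$ there is a variety of groups of exponent $p$
and height $4$ that has infinitely many subvarieties. It is the join of two
varieties with four subvarieties each. Every variety of groups of height at
most $3$ has finitely many subvarieties.
\end{corollary}

A variety of groups of finite exponent is also a variety of semigroups and
of monoids, with the same subvarieties. Hence, for all three kinds of
algebras, the ascending and descending chain conditions together do not
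force a lattice of subvarieties to be finite. For these finiteness
conditions see \cite{SVV09}, \cite{Gu19}; we know of no earlier example
of this sort.

\begin{corollary}\label{C2}
A distributive lattice is isomorphic to an interval in the lattice of
varieties of groups if and only if its dual is an algebraic lattice with at
most countably many compact elements.
\end{corollary}

\begin{corollary}\label{C3}
The elementary theory of the lattice of varieties of groups is many-one
equivalent to true second-order arithmetic.
\end{corollary}

We remark that Je\v{z}ek \cite{J76} described the intervals in lattices of
varieties of arbitrary algebras, where modularity is no obstacle. For
groups, Kleiman \cite{K83} showed how to simulate defining relations by
identities and found a solvable variety with continuum many covers. The
closest result to Theorem \ref{T2} that we know is due to Anokhin
\cite{An99}. He embedded the Cartesian product of the subspace lattices of
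the spaces $\mathbb F_2^n$, $n\ge1$, as a complete sublattice in an interval
of solvable varieties.

Both theorems come from one construction, which produces groups on which
certain fixed words take values that we are nearly free to choose. Words
made of many large powers with distinct exponents, and the use of central
extensions, go back to Ol'shanskii \cite{O85}, \cite[Chapter 9]{O89}.
In place of graded diagrams we use the geometric small cancellation theory
of Delzant and Gromov \cite{DG08} and Coulon \cite{C14}, \cite{C16}. The
scheme of iterating it with uniform constants, and the lifting arguments of
Lemma \ref{L2}, follow these papers. The additional device is to alternate
two kinds of steps. The first turns short elements into rotations, so that
their large powers have bounded length. The second imposes the relations,
whose overlaps are then bounded independently of the exponents.

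\section{Groups with prescribed word maps}

All spaces are length spaces, hyperbolicity refers to the four point
inequality, and $(z,z')_q$ is the Gromov product. A {\em segment} in a
$\delta$-hyperbolic space is a path whose length exceeds the distance
between its ends by at most $\delta$. For a set $U$ of isometries,
$\Fix(U,t)$ is the set of points moved by at most $t$ by every element
of $U$. The stable translation length of $g$ is $\|g\|$. An isometry $g$ is
{\em elliptic} if $\la g\ra$ has bounded orbits, and {\em loxodromic} if
$\|g\|>0$. In the latter case $E(g)$ is the stabilizer, in the acting group,
of the pair of fixed points of $g$ at infinity, and $E^+(g)$ is the subgroup
fixing both. The {\em cylinder} $Y_g$ is a strongly quasi-convex
neighborhood of the axis of $g$; it depends only on these two points and
its stabilizer is $E(g)$.

The following facts are standard; see \cite{CDP90}, \cite[Sect. 2]{C14},
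\cite[Sects. 2--3]{C16}, and, for finite sets in (H2), \cite{BF21}. They hold
with $r$ equal to a sufficiently large absolute multiple of $\delta$.
\begin{enumerate}
\item[(H1)] An isometry that moves the ends of a segment by at most $t$
moves all its points by at most $t+r$.
\item[(H2)] $\Fix(U,r)\ne\varnothing$ if $U$ is a group with bounded orbits,
or if $U$ is finite and all elements of $U\cup U^2$ are elliptic. For any
$g$ and $j$, some point is moved by at most $j\|g\|+r$ by each of
$g,\dots,g^j$.
\item[(H3)] Let $g$ be loxodromic. Signed translation length is a
homogeneous quasimorphism $\tau$ on $E^+(g)$ with $|\tau(f)|=\|f\|$. An
element $f\in E^+(g)$ moves the points of $Y_g$ by at most $\|f\|+r$, and a
commutator of two such elements moves them by at most $r$. The diameter of
$Y_g/\la g\ra$ is at most $\|g\|+r$.
\item[(H4)] A point $z$ lies within $|gz-z|+r$ of $\Fix(g,10r)$ if
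$\|g\|\le r$, and within $|gz-z|+r$ of $Y_g$ if $\|g\|>r$.
\item[(H5)] If $f,g$ move the ends of a segment by at most $t\ge r$, then
$[f,g]$ and its conjugates by $f$ and by $g$ move by at most $r$ all points
of the segment at distance at least $10t$ from its ends.
\item[(H6)] Suppose that $|z_j-z_{j+1}|\ge10(t+r)$ and
$(z_{j-1},z_{j+1})_{z_j}\le t$ for all $j$. Then
$|z_i-z_j|\ge\sum_{i\le l<j}(|z_l-z_{l+1}|-2t-r)$, and the broken line from
$z_i$ to $z_j$ is at Hausdorff distance at most $2t+r$ from any segment
with the same ends. If $z_j=g^jz$, $j\in\Z$, the same bound holds for the
whole broken line and $Y_g$.
\end{enumerate}

We also need the small cancellation theorem in the following form.

\begin{Prop}[\cite{DG08}, {\cite[Sects. 3--6]{C14}}]
There are absolute constants $\delta,\delta_0,\Delta_0,\rho_0>0$ with the
following property. Let a group $G$ act by isometries on a
$\delta'$-hyperbolic length space $X$, $\delta'\le\delta_0$, and let
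$\rho\ge\rho_0$. Consider a $G$-invariant family of pairs $(K_i,Y_i)$, where
$Y_i$ is strongly quasi-convex and $K_i$ is a normal subgroup of its
stabilizer. Assume that the $5\delta'$-neighborhoods of $Y_i$ and $Y_j$,
$i\ne j$, intersect in a set of diameter at most $\Delta_0$, and that
$\|g\|\ge10\pi\sinh\rho$ for all nontrivial $g\in K_i$. Let $\dot X$ be
obtained from $X$ by attaching a hyperbolic cone of radius $\rho$ along
each $Y_i$, let $K$ be generated by all $K_i$, and put $\bar X=\dot X/K$.
\begin{enumerate}
\item[(C1)] The apices of the cones are at distance at least $2\rho$ from
each other and $\rho$ from $X$. A point at distance $t\le\rho$ from an apex
is within $\rho-t$ of $X$, and every point outside $X$ is of this kind.
The map $X\to\dot X$ is $1$-Lipschitz. Points of $X$ at distance $t<2\rho$
in $\dot X$ are at distance at most $\pi\sinh(t/2)$ in $X$. If $g$ fixes an
apex $c$ and $\|g\|\ge\pi\sinh\rho$ in $X$, then $|gz-z|=2|z-c|$ whenever
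$|z-c|\le\rho/10$.
\item[(C2)] The length spaces $\dot X$ and $\bar X$ are $\delta$-hyperbolic,
and $K$ meets the stabilizer of $Y_i$ in $K_i$.
\item[(C3)] If $z\in\dot X$ is at distance at least $\rho/2$ from all
apices, then no nontrivial element of $K$ fixes $z$, and the projection
maps the ball of radius $\rho/40$ about $z$ isometrically onto the
corresponding ball of $\bar X$.
\end{enumerate}
\end{Prop}

This combines the hyperbolicity of the cone-off with the results on rotation
families in \cite[Sect. 3]{C14}; see also \cite[Sect. 4]{C16} and
\cite[Appendix A]{CS21}. No properness or cocompactness is required, and
trivial groups $K_i$ are simply omitted from the rotation family.

From now on $\delta$ is the constant of the Proposition, and $r$ is as in
(H1)--(H6). Fix integers $k\ge2$ and $m\ge1$, and put
$$
C=\pi\sinh(20r),\qquad B=100C,\qquad
\ell=(k+k^2)(k+k^2+1).
$$
The remaining parameters are chosen in the order
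$$
\rho,\ \Delta,\ \lambda^{-1},\ \e^{-1},\ h,\ n,\ p_0,
$$
each being large in terms of the preceding ones, as in the least parameter
principle of \cite{O89}. In particular, $\rho\ge\max(\rho_0,100\ell B)$. We
put $A=3\rho$ and require that $\Delta\ge A$, $\lambda\delta\le\delta_0$,
$\lambda\Delta\le\Delta_0$, $\lambda A\le r$, and $\e\le r$. The number $p$ is
either $0$ or a prime $\ge p_0$.

Let $G(0)$ be the free group in an at most countable alphabet $\A$ that
contains letters $a,b$. Let $S(0)$ be a normal subgroup such that
$a,b\in S(0)$ and $G(0)/S(0)$ is torsion-free. Let $N$ be an abelian group
with $pN=0$ on which $G(0)/S(0)$ acts, and put $\wh G(0)=N\rtimes G(0)$.
Every group $\wh G$ below is a quotient of $\wh G(0)$ by a normal subgroup
that lies in $NS(0)$ and meets $N$ trivially. We write $G=\wh G/N$ and denote
by $S\le G$ and $\wh S\le\wh G$ the images of $S(0)$ and $NS(0)$. Thus $N$ is
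central in $\wh S$. A {\em commutator word} is an element of the derived
subgroup of a free group. Its value on a tuple in $\wh S$ depends only on
the image of the tuple in $S$.

An action of $G$ on a $\delta$-hyperbolic space $X$ with base point $o$ is
called {\em admissible with constant $\e$} if it has the following properties.
\begin{enumerate}
\item[(A1)] Subgroups with bounded orbits are cyclic, and $\|g\|\ge\e$ for
every nonelliptic $g$.
\item[(A2)] If $p=0$, then $G$ is torsion-free. If $p>0$, then $g^p=1$ for
every $g\in\wh S$ whose image in $G$ is elliptic.
\item[(A3)] If $g\ne1$ and $z,z'\in\Fix(g,10r)$, then $|z-g^jz'|\le A$ for
some $j$.
\item[(A4)] If $[f,g]\ne1$, then $\Fix(\{f,g\},10r)$ has diameter at most $A$.
\item[(A5)] The letters of $\A$ move $o$ by at most $r$, and every point is
within $A$ of $Go$.
\end{enumerate}
Note that $G$ has no involutions, by (A2) and because $G/S$ is torsion-free.
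The action of $G(0)$ on its Cayley tree $X(0)$, with edges of length $r$,
is admissible.

\begin{lemma}\label{L1}
For an admissible action and $t\ge r$ the following hold.
\begin{enumerate}
\item[(a)] If $g\ne1$ and $z,z'\in\Fix(g,t)$, then $|z-g^jz'|\le A+10t$ for
some $j$. The set $\Fix(g,t)$ lies within $A+20t$ of $Y_g$ if $g$ is
loxodromic, and of any point of $\Fix(\la g\ra,r)$ if $g$ is elliptic.
\item[(b)] The groups $E(g)$ are infinite cyclic, and distinct ones meet
trivially. Centralizers of nontrivial elements are cyclic.
\item[(c)] If $[f,g]\ne1$, then $\Fix(\{f,g\},t)$ has diameter at most
$2A+100t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows from (H4) and (A3) if $\|g\|\le r$, and from
(H4) and (H3) if $\|g\|>r$. For the second, take $z'$ in
$Y_g\subseteq\Fix(g,2t)$ or in $\Fix(\la g\ra,r)$.

(b) By (H3) and (A4), any two commutators in $E^+(g)$ commute. So $E^+(g)$ is
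metabelian and $\tau$ is a homomorphism. An element of its kernel is
elliptic and moves all of $Y_g$ by at most $r$, hence is trivial by (a). The
image of $\tau$ is discrete by (A1), so $E^+(g)\cong\Z$. An element
$f\in E(g)\setminus E^+(g)$ would satisfy $\tau(f^2)=-\tau(f^2)$ and so be an
involution. Thus $E(g)\cong\Z$, and $E(f)=E(g)$ for every nontrivial
$f\in E(g)$. The centralizer of a loxodromic element $g$ lies in $E(g)$. The
centralizer of an elliptic element $g\ne1$ preserves the nonempty bounded
set $\Fix(g,r)$, so it is cyclic by (A1).

(c) Suppose the diameter is larger and put $d=[f,g]$. By (H5), the elements
$d$, $fdf^{-1}$, $gdg^{-1}$ move by at most $r$ two points at distance
greater than $2(A+20r)$. Then $d$ is loxodromic by (a), and it commutes with
both conjugates by (A4). Hence $f,g\in E(d)$, contrary to (b).
\end{proof}

We now describe one step of the construction. Suppose that we are given an
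admissible action and a conjugation invariant set $\E$ of subgroups of the
form $E(g)$. Suppose also that to each $E\in\E$ there is assigned,
equivariantly under $\wh G$, a subgroup $\wh K_E\le\wh S$ that projects
isomorphically onto a subgroup $K_E\le E$. Assume that
\begin{enumerate}
\item[($*$)] the $5\delta$-neighborhoods of the cylinders of distinct members
of $\E$ intersect in sets of diameter at most $\Delta$, and
$\lambda\|g\|\ge10\pi\sinh\rho$ for all nontrivial $g\in K_E$.
\end{enumerate}
Then the Proposition applies to the rescaled space $\lambda X$ and yields an
action of $\bar G=G/K$ on $\bar X$. It applies to $\wh G$ and the groups
$\wh K_E$ as well. Since $N$ acts trivially, (C3) shows that the normal
subgroup generated by the $\wh K_E$ meets $N$ trivially. We factor it out of
$\wh G$. Note that the stabilizers of apices in $\bar G$ are the cyclic
groups $E/K_E$.

Call a point of $\dot X$ or $\bar X$ {\em shallow} if it is at distance at
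least $\rho-10r$ from all apices. By (C1), an element that moves a
nonshallow point by at most $20r$ fixes the nearest apex. A shallow point
$z\in\dot X$ is within $10r$ of a point $z^\circ\in\lambda X$. An element that
moves $z$ by at most $20r$ moves $z^\circ$ by at most $C$ in $\lambda X$.

Let $z\in\dot X$ be at distance at least $\rho/2$ from all apices, and let
$\bar g$ move its image $\bar z$ by at most $20r$. By (C3), exactly one
preimage of $\bar g$ moves $z$ by at most $\rho/40$, and it moves $z$ by
$|\bar g\bar z-\bar z|$. We call it the {\em lift of $\bar g$ at $z$}. By
uniqueness, the lift of a product is the product of the lifts, whenever
the three lifts are defined. Paths of such points $\bar z$ lift to $\dot X$
by (C3). If $\bar g$ moves all points of the path by at most $20r$, its lift
is the same at all points of the lifted path.

A tuple is {\em commutative} if its entries commute pairwise, and
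{\em small} if some point is moved by at most $r$ by all its entries. The
image in $\bar G$ of a small tuple is small.

\begin{lemma}\label{L2}
In the foregoing notation, the following hold.
\begin{enumerate}
\item[(a)] A nontrivial element of $\bar G$ fixes at most one apex.
\item[(b)] A subgroup of $\bar G$ with bounded orbits either fixes an apex or
is the isomorphic image of a subgroup of $G$ with bounded orbits. If $z$ is
shallow and an elliptic element $\bar g$ moves $\bar z$ by at most $10r$, then
its lift at $z$ is elliptic in $X$ or lies in a member of $\E$.
\item[(c)] Suppose that $\|g\|\ge\e'>0$ for all loxodromic $g$ lying in no
member of $\E$. Then the action on $\bar X$ satisfies {\rm(A1)} and
{\rm(A3)--(A5)}, with a constant that depends only on $\lambda$ and $\e'$.
\item[(d)] A nontrivial element of $G$ that moves some point by at most $10r$
has nontrivial image. Small noncommutative tuples with conjugate images are
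conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\bar g\ne1$ fix an apex $\bar c$. We show that
\begin{equation}\label{E1}
|\bar z-\bar c|\le\rho+21C\quad\text{for all }\bar z\in\Fix(\bar g,10r).
\end{equation}
Since $21C<\rho$, this implies (a). We may assume that
$|\bar z-\bar c|>\rho$. By (H1), $\bar g$ moves a segment from $\bar c$ to
$\bar z$ by at most $11r$. Lift this segment, starting from its last point at
distance $\rho-11r$ from $\bar c$. The lift $g$ of $\bar g$ fixes an apex over
$\bar c$, so it lies in some $E\in\E$. By Lemma \ref{L1}(b), $g$ fixes no other
apex. Hence the lifted path never becomes nonshallow near another apex, and
it ends at a shallow point $z$ over $\bar z$. By Lemma \ref{L1}(a), $z^\circ$
is within $\lambda A+20C$ of the cylinder of $E$ in $\lambda X$. This gives
\eqref{E1}.

(b) A subgroup with bounded orbits moves some point $\bar q$ by at most $r$.
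If it fixes no apex, then $\bar q$ is shallow. The lifts at a preimage $q$
then form an isomorphic subgroup that moves $q^\circ$ by at most $C$. For the
second claim, join $\bar z$ to a point $\bar q\in\Fix(\la\bar g\ra,r)$ by a
segment and lift it from $z$. If the segment has a nonshallow point, the lift
of $\bar g$ fixes an apex. Otherwise this lift is also the lift at $q$, and so
it is elliptic.

(c) Subgroups with bounded orbits are cyclic by (b). Choose an integer
$j>C/(\lambda\e')$, and suppose that $\|\bar g\|<r/j$ and that $\bar g$ fixes no
apex. By (H2), some point is moved by at most $2r$ by
$\bar g,\dots,\bar g^j$. This point is shallow, and the lift $g$ satisfies
$\lambda\|g^j\|\le C$. Thus $\|g\|<\e'$. As $g$ lies in no member of $\E$, it is
elliptic, and so is $\bar g$. This proves (A1) with constant $r/j$.

If $\bar g$ fixes an apex, (A3) follows from \eqref{E1}. Otherwise a segment
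between two points of $\Fix(\bar g,10r)$ is shallow. Lifting it and applying
Lemma \ref{L1}(a) in $\lambda X$, we get (A3) with the bound
$20r+\lambda A+10C\le A$. Two noncommuting elements fix no common apex, so the
same argument with Lemma \ref{L1}(c) gives (A4), with the bound
$20r+2\lambda A+100C\le A$. Finally, (A5) holds since $\rho+\lambda A\le A$.

(d) The first claim follows from (C3). For the second, we may assume that
the tuples $\x,\x'$ have the same image, which is noncommutative by the first
claim. Take $z\in\Fix(\x,r)$ and $z'\in\Fix(\x',r)$ in $X$. A segment from
$\bar z$ to $\bar z'$ is shallow. Its lift from $z$ ends at $gz'$ for some
$g\in K$. The lifts of the common image at the two ends are $\x$ and
$g\x'g^{-1}$, so these tuples are equal.
\end{proof}

Next we define the words. Let $\V$ consist of the $k+k^2$ words $x_i$ and
$x_ix_j$, $1\le i,j\le k$. The {\em block} of $v\in\V$ is the list formed by
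$v$ and all $wvw^{-1}$, $w\in\V$. Write the blocks one after another to get a
list $v_1,\dots,v_\ell$, and extend it by $v_{t+\ell}=v_t$. For
$i=1,\dots,m$ set
\begin{equation}\label{E2}
U_i=\prod_{t=(i-1)h\ell+1}^{ih\ell}v_t^{\,n^t},\qquad
u_i=U_i\,x_1^{-d_{i1}}\cdots x_k^{-d_{ik}},
\end{equation}
where $d_{ij}$ is the exponent sum of $x_j$ in $U_i$. Thus $u_1,\dots,u_m$ are
commutator words.

Call a tuple $\x\in S^k$ {\em tame} if it is noncommutative and $v(\x)$ is
elliptic for all $v\in\V$. Tame tuples are small by (H2), and their images
under a step are tame by Lemma \ref{L2}(d). There are none in $S(0)$.

Assume, by induction on $j\ge0$, that $\wh G(j)$ and an admissible action of
$G(j)$ on $X(j)$ with constant $\e$ have been constructed. We pass to
$\wh G(j+1)$ in two steps.

\medskip
{\em First step.} Let $\E$ consist of all $E(g)$ with $0<\|g\|\le r$. If $p>0$
and $E=\la e\ra\le S(j)$, let $\wh K_E$ be generated by the $p$th power of a
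preimage of $e$. This power does not depend on the preimage, since $pN=0$. In
all other cases let $\wh K_E=1$. Condition ($*$) follows from (H3), (A4) and
$\lambda p_0\e\ge10\pi\sinh\rho$. Denote the result by $\wh G'$, $G'$, $S'$,
$\wh S'$, $X'$. A member of $\E$ that meets $S(j)$ nontrivially lies in
$S(j)$, so (A2) persists by Lemma \ref{L2}(b). By Lemma \ref{L2}(c), with
$\e'=r$, the new action is admissible with a constant $\e_1$ that depends
only on $\lambda$.

A tame tuple of $S'$ is called {\em fresh} if it is not the image of a tame
tuple of $S(j)$. Pick one {\em representative} in each $G'$-conjugacy class of
fresh tuples. For a representative $\x$, pick a point of $\Fix(\x,r)$. This
point is shallow. Let $\tilde\x$ be the lift of $\x$ at a preimage $q$ of it,
and let $z=z(\x)$ be the image of $q^\circ$ in $X'$.

By Lemma \ref{L2}(b), each $v(\tilde\x)$, $v\in\V$, is elliptic or is a
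nontrivial element of a member of $\E$. In the second case call $v$, its
block, and all indices $t$ in copies of this block {\em active}. Call the
other indices {\em passive}. Since $\x$ is fresh, some block is active. Each
$v(\tilde\x)$ moves $q^\circ$ by at most $2C$ in $\lambda X(j)$. Hence Lemma
\ref{L1}(a) gives the following.
\begin{enumerate}
\item[(P1)] If $t$ is passive, all powers of $v_t(\x)$ move $z$ by at most $B$.
\item[(P2)] If $t$ is active, $v_t(\x)$ is nontrivial and fixes an apex within
$\rho+B$ of $z$. It is the image of $e^f$, where $e$ generates the
corresponding member of $\E$ and $0<|f|\le f_0=2C/(\lambda\e)$.
\end{enumerate}

We require that $n>4f_0$, $\lambda n\e\ge\pi\sinh\rho$, and
$p_0\ge2n^{mh\ell+1}$. Let $c$ be an apex of $X'$, let $e$ generate the member
of $\E$ fixing an apex over $c$, and let $f=\sum_{t=1}^{mh\ell}b_tn^t$, where
the integers $b_t$ are not all zero and $|b_t|\le2f_0$. We claim that
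\begin{equation}\label{E3}
(q',e^fq')_c\le r\quad\text{for all }q'\in X'\text{ with }|q'-c|\ge\rho.
\end{equation}
Indeed, $n\le|f|\le p_0/2$, so all elements of the coset $e^fK_E$ have stable
length at least $\pi\sinh\rho$ in $\lambda X(j)$. By (C1) and (C2), $e^f$
moves each point of $X'$ at distance $\rho/10$ from $c$ by exactly $\rho/5$.
Apply this to a point on a segment from $c$ to $q'$ and use the four point
inequality twice.

For $g\in G'$, a representative $\x$, and $1\le i\le m$, let
$\sigma(g,\x,i)$ be a segment from $gz(\x)$ to $gU_i(\x)z(\x)$.

\begin{lemma}\label{L3}
The segment $\sigma(g,\x,i)$ has length at least $h\rho$. For every $D$, the
$D$-neighborhoods of the segments of two distinct triples intersect in a set
whose diameter is bounded in terms of $D$, $k$, $\rho$ only.
\end{lemma}

\begin{proof}
Let $g_t$ be the product of $g$ and the value at $\x$ of the part of $U_i$ that
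precedes $v_t^{n^t}$. Put $e_t=g_tv_t(\x)g_t^{-1}$, so that
$g_{t+1}=e_t^{n^t}g_t$. If $t$ is passive, then $|g_{t+1}z-g_tz|\le B$. If $t$
is active, then $e_t$ fixes a unique apex $c_t$, and both $g_tz$ and $g_{t+1}z$
are within $\rho+B$ of $c_t$.

Observe that the entries of $\x$ fix no common apex. By Lemma \ref{L2}(a),
it follows for active $v$ that
\begin{equation}\label{E4}
v(\x)\ \text{and the }x_lv(\x)x_l^{-1},\ 1\le l\le k,\ \text{fix no common apex.}
\end{equation}
Therefore the $c_t$ are not all equal within an active block. Indeed, if they
were all equal to $c$, then $g_t^{-1}c$ would be constant on the block and
fixed by all its $v_t(\x)$.

Split the sequence of active indices into maximal {\em runs} with the same
apex. Any $2\ell$ consecutive indices contain a whole active block, so each run
spans fewer than $2\ell$ indices, and there are more than $h$ runs. Consider a
run $J$ with first index $s$, last index $s'$ and apex $c$. Let $c^-$ and
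$c^+$ be the apices of the preceding and following runs. Put
$$
f_J=\prod_{t\in J}e_t^{n^t},\qquad q=f_Jg_sz .
$$
Each passive index contributes an error of at most $B$, so
$|g_{s'+1}z-q|\le2\ell B$. Hence
$$
\rho\le|q-c|\le\rho+B,\qquad |q-f_Jc^-|\le\rho+2\ell B,\qquad
|q-c^+|\le\rho+4\ell B .
$$
Thus $2\rho\le|c-c^+|\le3\rho$. Also, both $(q,c^+)_c$ and $(q,f_Jc^-)_c$ are at
least $\rho-2\ell B$, and so
\begin{equation}\label{E5}
(f_Jc^-,c^+)_c\ge\rho/2 .
\end{equation}
By (P2) and \eqref{E3}, $(c^-,f_Jc^-)_c\le r$. Together with \eqref{E5} this
gives $(c^-,c^+)_c\le2r$. So (H6) applies to the chain of apices of the runs.
The broken line $\beta$ through them is within $5r$ of a segment, and
nonconsecutive apices are more than $3\rho$ apart. The ends of $\beta$ are
within $2\rho$ of the ends of $\sigma(g,\x,i)$. This proves the first claim.

Now take a second triple $(g',\x',i')$ and use primes for its data. Suppose
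that the intersection in the statement has sufficiently large diameter in
terms of $D,k,\rho$. Since quadrilaterals are thin, a subpath of $\beta$ with
$2\ell+2$ apices lies within $20r$ of $\beta'$. Each of these apices is at
distance less than $2\rho$ from an apex of $\beta'$, and hence coincides with
it. Thus the two chains share $2\ell+2$ consecutive apices, in the same or in
the opposite order.

Let $c$ be one of the $2\ell$ inner common apices, and let $J,J'$ be the runs
at $c$. If the order is opposite, then \eqref{E5} for the two chains gives
$(f_Jc^-,(f'_{J'})^{-1}c^-)_c>r$. By \eqref{E3} and (P2), the coefficients of
each $n^t$ in the exponents of $f_J$ and $f'_{J'}$ cancel, so $J=J'$. This
cannot happen at two consecutive apices, since the indices increase along
both chains.

Hence the order is the same, and \eqref{E5} gives
$(f_Jc^-,f'_{J'}c^-)_c>r$. Now \eqref{E3} shows that $J=J'$ and $e_t=e'_t$ for
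all $t\in J$. In particular, $i=i'$, and $e_t=e_t'$ throughout some active
block, say the block of $v$ that starts at index $s$. Put
$\mathbf y=g_s\x g_s^{-1}$ and $\mathbf y'=g'_s\x'(g'_s)^{-1}$. For $t$ in this
block, $v_t(\mathbf y)$ is a fixed word in $e_s,\dots,e_t$. So
$v_t(\mathbf y)=v_t(\mathbf y')$. Using $w=x_l$ and $w=x_lx_{l'}$ in the
definition of a block, we see that $y_l^{-1}y'_l$ commutes with
$v(\mathbf y)$ and with all $y_{l'}v(\mathbf y)y_{l'}^{-1}$. By \eqref{E4} it
fixes two apices, so it is trivial.

Thus $\mathbf y=\mathbf y'$. Then $\x=\x'$, as these are representatives. The
centralizer of $\x$ is trivial by Lemma \ref{L1}(b), so $g_s=g_s'$ and $g=g'$.
\end{proof}

{\em Second step.} For each representative $\x$ and each $i$, choose
{\em any} element $y_i(\x)\in\wh S'$ that moves $z(\x)$ by at most $5A$. We
call it the {\em assigned value}. Put
$$
\wh R_{\x,i}=u_i(\x)\,y_i(\x)^{-1}\in\wh S',
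$$
and let $R_{\x,i}$ be its image in $S'$.

\begin{lemma}\label{L4}
The elements $R=R_{\x,i}$ are loxodromic and $\|R\|\ge h\rho/2$. There is
$\Delta$, depending only on $k$ and $\rho$, such that if the
$5\delta$-neighborhoods of $Y_R$ and $gY_{R'}$, $R'=R_{\x',i'}$, intersect in a
set of diameter greater than $\Delta$, then $(\x,i)=(\x',i')$ and
$g\in\la R\ra$. In particular, $E(R)=\la R\ra$.
\end{lemma}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $k$ and $\rho$. By (P1) and
(P2), all powers of the entries of $\x$ move $z=z(\x)$ by at most $A$. So
$R=U_i(\x)d$, where $d$ moves $z$ by at most $(k+5)A$. As $h$ is large,
$R\ne1$. The segments $\sigma_l=\sigma(R^l,\x,i)$, $l\in\Z$, have length at least
$h\rho$ and follow each other with bounded gaps. Lemma \ref{L3}, applied to
$\sigma_{-1}$ and $\sigma_0$, shows that $(R^{-1}z,Rz)_z$ is bounded. By (H6), $R$
is loxodromic, $\|R\|\ge h\rho/2$, and $Y_R$ is at bounded Hausdorff distance
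from $\bigcup_l\sigma_l$. The same holds for $gY_{R'}$ and the segments
$\sigma(g(R')^{l},\x',i')$.

Suppose that the two cylinders stay close along a stretch of length
$\Delta$. Since $h\rho$ is much larger than $\Delta$, this stretch runs along at
most two segments of each family. So some segment of the first family and
some segment of the second stay at bounded distance along a stretch of length
at least $\Delta/4$ minus a bounded amount. For large $\Delta$, Lemma \ref{L3}
gives $(R^l,\x,i)=(g(R')^{l'},\x',i')$ for some $l,l'$, as required.
\end{proof}

Let $\E$ now consist of the conjugates of the groups $\la R_{\x,i}\ra$, and let
the $\wh K_E$ be the corresponding conjugates of the groups
$\la\wh R_{\x,i}\ra$. This is well defined by Lemma \ref{L4}, because the
preimage $N\la\wh R_{\x,i}\ra$ of $E(R_{\x,i})$ is abelian. Condition ($*$)
holds as $\lambda h\rho/2\ge10\pi\sinh\rho$. Denote the result by $\wh G(j+1)$,
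$X(j+1)$. The new apices have trivial stabilizers, so (A2) persists by Lemma
\ref{L2}(b). By Lemma \ref{L2}(c), with $\e'=\e_1$, the action is admissible
with a constant that depends only on $\lambda$. We choose $\e$ not larger than
this constant. The inductive definition is complete.

Let $\wh G(\infty)$ be the direct limit of the groups $\wh G(j)$.

\begin{lemma}\label{L5}
For any choice of the assigned values, the following hold.
\begin{enumerate}
\item[(a)] $N$ embeds in $\wh G(\infty)$, and $[a,b]\ne1$ in $G(\infty)$. In
$G(\infty)$, noncommutative tuples have trivial centralizers and commutative
tuples generate cyclic groups. If $p=0$, then $G(\infty)$ is torsion-free. If
$p>0$, then $\wh S(\infty)$ has exponent $p$.
\item[(b)] Every tame tuple at the end of a second step, and every
noncommutative tuple in $S(\infty)^k$, is conjugate to the image of a
representative $\x$. From the step that treats $\x$ onwards,
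$u_i(\x)=y_i(\x)$ for all $i$.
\item[(c)] At any stage, an element that moves some point by at most $10r$ is
trivial if its image in $G(\infty)$ is trivial. Small noncommutative tuples are
conjugate if their images in $G(\infty)$ are conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (c) follows from Lemma \ref{L2}(d), and it gives $[a,b]\ne1$. Each step
multiplies the displacement of $o$ by at most $\lambda$. Hence every element
has stable length at most $r$ in some $X(j)$, and is elliptic after the next
step. Now (a) follows from (A2) and Lemma \ref{L1}(b). We also see that every
noncommutative tuple in $S(\infty)^k$ comes from a tame tuple.

Lift a tame tuple of $S(j+1)$ at a preimage of a point that it moves by at
most $r$. The members of $\E$ die in the second step and the lift of $1$ is
$1$. So Lemma \ref{L2}(b) shows that the lifted tuple is tame in $S'$. It is
either fresh or the image of a tame tuple of $S(j)$, and (b) follows by
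induction.
\end{proof}

Two kinds of assigned values will be used. The first is any element of
$\wh S'$ whose image in $S'$ is $1$ or an entry of $\x$. To describe the
second, call $g\in G'$ an {\em anchor} of $\x$ if $|go-z(\x)|\le2A$. Anchors
exist by (A5). If $(gag^{-1},gbg^{-1})$ is a pair of entries of $\x$, then $g$
is an anchor by (A4) and (A5). For an anchor $g$ and
$t\in\A^{\pm1}\cup\{1\}$, the conjugates of $a$ and $b$ by $gt$ move $z(\x)$ by
at most $4A+3r$, so they may be assigned.

\section{Proof of Theorem \ref{T1}}

Let $M$ be a module over a ring $\R$. Since $M$ is countable, we can replace
$\R$ by a countable subring with the same cyclic submodules, which does not
change $\Sub M$. Let $N=M^{(\omega)}$ be the group of finitely supported
columns over $M$. Let $\Lambda$ be the countable group of automorphisms of $N$
generated by the elementary matrices over $\R$.

\begin{lemma}\label{L6}
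The $\Lambda$-invariant subgroups of $N$ are the groups $M_1^{(\omega)}$,
$M_1\in\Sub M$. Each of them has the form
$\Lambda\nu-\Lambda\nu=\{\alpha\nu-\beta\nu\mid\alpha,\beta\in\Lambda\}$ for
some $\nu\in N$.
\end{lemma}

\begin{proof}
An invariant subgroup is closed under the off-diagonal matrix units multiplied
by elements of $\R$, and under their products. This gives the first claim. Let
$M_1$ be generated by $m_1,\dots,m_d$, and put $\nu=(m_1,\dots,m_d,0,\dots)$.
Given $\mu\in M_1^{(\omega)}$, choose a signed permutation matrix
$\beta\in\Lambda$ that moves the first $d$ coordinates off the support of $\mu$.
A product of elementary matrices takes $\beta\nu$ to $\beta\nu+\mu$.
\end{proof}

Enumerate $N$ as $\nu_0,\nu_1,\dots$, possibly with repetitions, so that
$N=\Lambda\nu_0-\Lambda\nu_0$. Let $\A=\{a,b\}\cup T$, where $T$ is countably
infinite, and let $S(0)$ be the normal closure of $a,b$. Put $t_0=1$ and
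enumerate $T\cup T^{-1}$ as $t_1,t_2,\dots$ without repetitions. Let $G(0)$ act
on $N$ through a homomorphism $\chi$ that kills $a,b$ and maps $T$ onto
$\Lambda$.

At any stage of the construction and in the limit, put
$P_g=(gag^{-1},gbg^{-1})$ for $g\in\wh G$. Such pairs are called {\em exact
frames}, and a pair congruent to $P_g$ modulo $N$ is called a {\em frame}. A
frame $P$ determines $g$ modulo $N$, since the centralizer of $(a,b)$ in $G$ is
trivial. We put $\chi(P)=\chi(g)$. Frames congruent to $P_g$ and $P_{g'}$ are
{\em in position $j$} if $g^{-1}g'\in t_j\wh S$. A {\em code} is a pair of
frames, and its {\em value} is
$$
\val(Q,Q')=\chi(Q)\nu_0-\chi(Q')\nu_0\in N .
$$

\begin{lemma}\label{L7}
Let $k=9$ and $m=14$. The assigned values can be chosen so that there are
commutator words $c,s$, pairs of commutator words $\varphi,\theta$, and
quadruples of commutator words $\Sigma,\Theta$ with the following properties
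in $H=\wh S(\infty)$. Here $P,P',Q,Q'$ are arbitrary frames.
\begin{enumerate}
\item[(W1)] If $(x_1,\dots,x_4)$ is noncommutative modulo $N$, then
$\varphi(x_1,\dots,x_4)$ is an exact frame. It is congruent to $(x_1,x_2)$
whenever the latter is a frame.
\item[(W2)] If $P\equiv P_g$ and $P,P'$ are in position $j$, then
$\theta(P,P')=P_{gt_{j+1}}$.
\item[(W3)] $c(P)=\chi(P)\nu_0$.
\item[(W4)] $s(P,x)\equiv x\pmod N$ for all $x$.
\item[(W5)] If $x_3\equiv x_1x_2\pmod N$, then $\Sigma(P,x_1,x_2,x_3,Q,Q')$ is a
code with value $\val(Q,Q')+\omega_P(x_1,x_2)$, where
$$
\omega_P(x_1,x_2)=s(P,x_1)\,s(P,x_2)\,s(P,x_1x_2)^{-1}\in N .
$$
\item[(W6)] If $P,P'$ are in position $j$ and
$\val(Q,Q')\in\Lambda\nu_j-\Lambda\nu_j$, then $\Theta(P,P',Q,Q')$ is a pair of
frames $Q_1,Q_1'$ with $\chi(Q_1)\nu_j-\chi(Q_1')\nu_j=\val(Q,Q')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fourteen words are $u_1,\dots,u_{14}$, with unused variables set equal to
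$1$. All six requirements are invariant under conjugation by $\wh G(\infty)$
and concern noncommutative tuples. By Lemma \ref{L5}(b), it suffices to meet
them for representatives.

By Lemma \ref{L5}(c), a pair of entries of a representative $\x$ is a frame in
$G'$ if and only if it is a frame in the limit. The same is true of the
relations $x_3=x_1x_2$ and $x_l=1$ among the entries. Positions and the values
of $\chi$ do not change under our quotients. Thus we can tell in $G'$ which
hypotheses $\x$ will satisfy in the limit. When a hypothesis fails, we assign
the value $1$ to the words concerned.

For (W1) assign an exact frame $P_g$, where $g$ is an anchor. If the first two
entries form a frame, take the anchor that it determines. The values demanded
by (W2) and (W3) may be assigned, by the end of Section 2. For (W4) assign any
preimage of $x$. For (W6), note that for a fixed anchor $g$ the element
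$\chi(gt_l)$ runs over all of $\Lambda$. So we can assign two suitable frames of
the form $P_{gt_l}$.

We treat (W5) last. The three tuples $(P,x_l,1,\dots,1)$, $l=1,2,3$, are tame,
since $\x$ is tame and $P$ is noncommutative. Each of them is conjugate to a
representative of the present step or to the image of an earlier one. So the
value that $s$ takes on it in the limit has already been determined, as an
element of $\wh S'$ congruent to $x_l$. Hence the element
$\omega_P(x_1,x_2)\in N$ is known. Since $N=\Lambda\nu_0-\Lambda\nu_0$, we can
assign two frames $P_{gt_l}$ that form a code with the required value.
\end{proof}

Fix these choices and write $S=H/N$. By Lemma \ref{L5}(a), a tuple in $H$ that
is commutative modulo $N$ is commutative. So all commutator words vanish on it.

\begin{lemma}\label{L8}
The group $H$ is perfect and is generated by any exact frame. Its center is
$N$, and $S$ is an infinite simple group.
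\end{lemma}

\begin{proof}
By (W2) and induction on $j$, the entries of all $P_{t_j}$ lie in $\la a,b\ra$.
So $G(0)$ normalizes $\la a,b\ra$. By (W3), this subgroup contains
$\Lambda\nu_0$ and hence $N$. Therefore $H=\la a,b\ra$. As $H$ is normal in
$\wh G(\infty)$, every exact frame generates $H$. Since
$\varphi(a,b,1,1)=(a,b)$, the group $H$ is perfect.

The center of $S$ is trivial by Lemma \ref{L5}(a). Given $x\ne1$ in $S$, take
$y$ that does not commute with $x$. The entries of $\varphi(x,y,1,1)$ lie in the
normal closure of $x$ and generate $S$. So $S$ is simple. Being nonabelian and
either torsion-free or of exponent $p$, it is infinite.
\end{proof}

Put $\psi(x,y)=\varphi(x,y,1,1)$, and $w^*=w(\psi(x,y))$ for a word $w(x,y)$. In
$H$, the word $w^*$ vanishes on commuting pairs, and its other values are
conjugate to $w(a,b)$ in $\wh G(\infty)$. Hence
\begin{equation}\label{E6}
w(a,b)=1\quad\Longrightarrow\quad w^*\equiv1\ \text{ is an identity of }H .
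\end{equation}
For $\nu\in N$ choose $w$ with $w(a,b)=\nu$ and put $c_\nu=w^*$. By \eqref{E6},
$c_\nu$ does not depend on the choice of $w$ modulo the identities of $H$, and
$c_{\nu+\nu'}\equiv c_\nu c_{\nu'}$ in $H$. All values of $c_\nu$ lie in
$\Lambda\nu\cup\{0\}$, and $c_\nu(P)=\chi(P)\nu$ for every frame $P$.

\begin{lemma}\label{L9}
Let $w\equiv1$ be an identity of $S$. Within $\var H$, it is equivalent to the
system of identities $c_\nu\equiv1$, where $\nu$ runs over the verbal subgroup
$w(H)\le N$.
\end{lemma}

\begin{proof}
If $\nu\in w(H)$, then $\nu=W(a,b)$ for some consequence $W(x,y)$ of $w$. Hence
$c_\nu\equiv W^*$ is a consequence of $w$ within $\var H$.

Let us prove the converse. The exponent sums of $w=w(x_1,\dots,x_d)$ are
multiples of $p$. So, modulo the identities of $H$, we may assume that $w$ is a
commutator word. Start with the pair $(1,1)$, and for each pair of indices $i<j$
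in turn replace the current pair $P$ by $\varphi(P,x_i,x_j)$. By (W1), we obtain
a pair of commutator words $P=P(\x)$ whose value is an exact frame on every
noncommutative tuple $\x\in H^d$.

Let $\x$ be such a tuple, and abbreviate $s(P,x)$ to $s(x)$. By (W4),
$w(\x)=w(s(x_1),\dots,s(x_d))$. Let $w_l$ be the value at $\x$ of the prefix of
$w$ of length $l$. According as the $l$th letter of $w$ is $x_i$ or $x_i^{-1}$,
we have
$$
s(w_{l-1})s(x_i)=\omega_P(w_{l-1},x_i)\,s(w_l)\quad\text{or}\quad
s(w_{l-1})s(x_i)^{-1}=\omega_P(w_l,x_i)^{-1}s(w_l).
$$
The first and last $w_l$ lie in $N$, so $s$ takes the same central value on
them. Therefore $w(\x)$ is a sum, in $N$, of terms $\pm\omega_P(w_l,x_i)$, and the
form of this sum depends only on $w$.

The code $(P,P)$ has value $0$. By (W5) we can add a term
$\omega_P(w_l,x_i)$ to the value of a code by applying $\Sigma$. We can also
subtract it, by interchanging the two frames before and after applying
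$\Sigma$. In this way we obtain pairs of commutator words $Q(\x),Q'(\x)$ such
that $w(\x)=\val(Q(\x),Q'(\x))$ for all noncommutative $\x$.

The subgroup $w(H)$ is normal in $\wh G(\infty)$, hence $\Lambda$-invariant. By
Lemma \ref{L6}, $w(H)=\Lambda\nu_j-\Lambda\nu_j$ for some $j$, and
$\nu_j\in w(H)$ by the proof of that lemma. Write the entries of $P_{t_j}$ as
words in $a,b$, and substitute $P(\x)$ into these words. This gives a pair
$P'(\x)$ such that $P(\x),P'(\x)$ are in position $j$. Put
$(Q_1,Q_1')=\Theta(P,P',Q,Q')$. By (W6),
$$
w(\x)=c_{\nu_j}(Q_1(\x))\;c_{\nu_j}(Q_1'(\x))^{-1}
$$
for noncommutative $\x$. On commutative tuples both sides are trivial. So this
is an identity of $H$, and $w$ is a consequence of $c_{\nu_j}$ within $\var H$.
\end{proof}

{\em Proof of Theorem \ref{T1}.} Part (a) follows from Lemmas \ref{L5}(a) and
\ref{L8}.

By (W1) and (W4), $H$ satisfies the identity
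$$
[x,y]\equiv[s(\psi(x,y),x),\,s(\psi(x,y),y)].
$$
The word $s(1,1,x)$ is trivial, being a commutator word in one variable. So, if
$x,y$ are noncommuting elements of a group in $\var H$, then
$\psi(x,y)\ne(1,1)$. By \eqref{E6}, the pair $\psi(x,y)$ generates a nontrivial
quotient of $H$. Every proper normal subgroup of $H$ lies in $N$, because $H$
is perfect and $S$ is simple. Hence this quotient maps onto $S$. This proves
(b), and shows that the nonabelian subvarieties form the interval
$[\var S,\var H]$.

To a variety $\mathfrak W$ in this interval assign its verbal subgroup
$\mathfrak W(H)$, which is a $\Lambda$-invariant subgroup of $N$. By Lemma
\ref{L9}, $\mathfrak W$ is defined within $\var H$ by the identities
$c_\nu\equiv1$, $\nu\in\mathfrak W(H)$. Conversely, let $N_1\le N$ be
$\Lambda$-invariant. The identities $c_\nu\equiv1$, $\nu\in N_1$, hold in $S$,
and the values of these words in $H$ generate $N_1$. We have obtained mutually
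inverse order-reversing maps, and Lemma \ref{L6} completes the proof. \qed

\section{Proof of Theorem \ref{T2}}

Put $\Gamma=\GL_2(\Z)$. We apply the construction of Section 2 with
$$
k=2,\quad m=1,\quad p=0,\quad \A=\{a,b\},\quad S(0)=G(0),
$$
and with $N=\Z[\Gamma]$, on which $G(0)$ acts trivially. All assigned values will
lie in $N$. Then all relators of the groups $G(j)$ are commutator words in
$a,b$, so the homomorphism $G(0)\to\Z^2$ survives in the limit. For a pair $\x$,
let $\mu(\x)$ be the matrix whose columns are the images of its entries in
$\Z^2$. To a representative $\x$ assign the element $\mu(\x)$ of the group ring if
$\mu(\x)\in\Gamma$, and $0$ otherwise.

Write $H=\wh G(\infty)$ and $u=u_1$. By Lemma \ref{L5}, for {\em all} pairs $\x$ in
$H$,
\begin{equation}\label{E7}
u(\x)=\mu(\x)\ \text{ if }\mu(\x)\in\Gamma,\qquad u(\x)=0\ \text{ otherwise}.
\end{equation}
Indeed, a pair that is commutative modulo $N$ is commutative and has a singular
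matrix. Let $\VV=\var H$, and let $\UU$ be defined within $\VV$ by $u\equiv1$. The
variety $\VV$ is proper, since it satisfies $[u(x_1,x_2),x_3]\equiv1$.

\begin{lemma}\label{L10}
The interval $[\UU,\VV]$ is anti-isomorphic to the lattice of left ideals of
$\Z[\Gamma]$.
\end{lemma}

\begin{proof}
For a pair $P$ of words in $d$ variables, let $\mu(P)$ be its $d\times2$ matrix of
exponent sums. For $\gamma\in\Gamma$ choose a pair $W_\gamma$ of words in two
variables with $\mu(W_\gamma)=\gamma$. For $\xi=\sum n_\gamma\gamma\in\Z[\Gamma]$ put
$c_\xi=\prod u(W_\gamma)^{n_\gamma}$. By \eqref{E7}, $c_\xi(\x)$ equals $\mu(\x)\xi$ if
$\mu(\x)\in\Gamma$ and $0$ otherwise. In particular, $H$ satisfies
$c_{\xi+\xi'}\equiv c_\xi c_{\xi'}$ and $c_{\gamma\xi}\equiv c_\xi(W_\gamma)$.

Let $w(x_1,\dots,x_d)\equiv1$ be an identity of $\UU$. Modulo the identities of
$H$, the word $w$ is a product of words $u(P)^{\pm1}$. If the columns of $\mu(P)$
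do not span a direct summand of rank $2$ in $\Z^d$, then $u(P)$ is an identity of
$H$. If $P$ and $P'$ give the same summand, then $\mu(P')=\mu(P)\gamma$ with
$\gamma\in\Gamma$, and $u(P')\equiv c_\gamma(P)$. So we may assume that
$$
w=c_{\xi_1}(P_1)\cdots c_{\xi_l}(P_l),
$$
where the $P_i$ give distinct summands of rank $2$. We claim that each
$c_{\xi_i}$ is a consequence of $w$ within $\VV$. Take $i=1$, and choose a basis
of $\Z^d$ in which
$$
\mu(P_1)=\binom{I}{0},\qquad \mu(P_j)=\binom{A_j}{B_j}\quad(j>1).
$$
Here $B_j\ne0$. Consider $\det(A_j+ZB_j)$ as a polynomial in the entries of a
$2\times(d-2)$ matrix $Z$. It has a rational zero: take a vector $v$ with
$B_jv\ne0$ and solve $ZB_jv=-A_jv$. Therefore
$\prod_{j>1}(\det(A_j+ZB_j)^2-1)$ is a nonzero polynomial, and it does not vanish
at some integer matrix $Z$. Substitute for the variables of $w$ words in two
variables that induce the map $(I\mid Z)\colon\Z^d\to\Z^2$. The first factor
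becomes $c_{\xi_1}$, modulo the identities of $H$, and the others become
identities of $H$. This proves the claim.

It follows that a variety $\mathfrak W\in[\UU,\VV]$ is defined within $\VV$ by
those words $c_\xi$ that are its identities. The corresponding elements $\xi$
form a left ideal. Conversely, let $J$ be a left ideal. The words $c_\xi$,
$\xi\in J$, define a variety in $[\UU,\VV]$ that contains $H/J$. No $c_\xi$ with
$\xi\notin J$ is an identity of $H/J$, because $c_\xi(a,b)=\xi$.
\end{proof}

\begin{lemma}\label{L11}
For every countable module $M$ there is a countable $\Z[\Gamma]$-module $M^*$
with $\Sub M^*\cong\Sub M$.
\end{lemma}

\begin{proof}
As before, we may assume that the ring $\R$ of $M$ is countable. We construct a
module over $\bar\Gamma=\mathrm{PGL}_2(\Z)$. The derived subgroup $\Phi_0$ of
$\mathrm{PSL}_2(\Z)$ is free on two generators $x,y$. It is normal in $\bar\Gamma$
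and has trivial centralizer. Its derived subgroup $\Phi$ is free on the elements
$$
f_z=x^iy^j[x,y]y^{-j}x^{-i},\qquad z=(i,j)\in\Z^2 .
$$
By Nielsen's theorems, an automorphism of $\Phi_0$ takes $[x,y]$ to a conjugate of
$[x,y]^{\pm1}$, and it is inner if it acts trivially on $\Phi_0/\Phi$. Hence, for
$\gamma\in\bar\Gamma$, the element $\gamma f_z\gamma^{-1}$ is conjugate in $\Phi$ to
$f_{\gamma z}^{\pm1}$, where $z\mapsto\gamma z$ is a faithful affine action of
$\bar\Gamma/\Phi$ on $\Z^2$.

Each $\gamma\notin\Phi$ moves infinitely many points. So we can choose, by
induction, disjoint infinite sets $Z_1,Z_2\subset\Z^2$ such that for every
$\gamma\notin\Phi$ there is $z\in Z_1$ with $\gamma^{-1}z\notin Z_1\cup Z_2$. Make
$W=M^2$ a $\Phi$-module as follows. For $z\in Z_1$ let $f_z$ act as the matrix
$\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$, so that
$(f_z-1)^3$ acts as the identity. Let the $f_z$, $z\in Z_2$, run through all
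elementary $2\times2$ matrices over $\R$. Let the other $f_z$ act trivially. The
$\Phi$-submodules of $W$ are the groups $M_1^2$, $M_1\in\Sub M$.

Let $M^*=\bigoplus_{\gamma\in\bar\Gamma/\Phi}\gamma W$ be the induced module. For
$\gamma\notin\Phi$ and $z$ as above, $(f_z-1)^3$ preserves all summands, is the
identity on $W$, and annihilates $\gamma W$. Products of such operators project
any given element of $M^*$ to $W$. So every submodule of $M^*$ is induced from its
intersection with $W$, and $\Sub M^*\cong\Sub M$.
\end{proof}

{\em Proof of Theorem \ref{T2}.} The first claim is Lemma \ref{L10}. The group
$\Gamma$ has a free subgroup with an infinite basis $g_1,g_2,\dots$, and the left
ideal generated by the $g_i-1$ is a free module on these elements. Hence the
module $M^*$ of Lemma \ref{L11} is a quotient of a left ideal of $\Z[\Gamma]$. Thus
$\Sub M$ is isomorphic to an interval in the lattice of left ideals. \qed

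\section{Proofs of Corollaries}

{\em Proof of Corollary \ref{C1}.} Apply Theorem \ref{T1} to a two-dimensional
vector space over a countably infinite field of characteristic $p$. The
subvarieties of $\var H$ are the trivial variety, the variety of abelian groups
of exponent $p$, $\var S$, infinitely many varieties that correspond to lines,
and $\var H$. Each variety that corresponds to a line has four subvarieties, and
any two of them generate $\var H$.

Suppose now that a variety $\mathfrak W$ of height at most $3$ has infinitely many
subvarieties. Its exponent is finite, so it contains finitely many atoms. Hence
$\mathfrak W$ has height $3$, and some atom lies in three distinct subvarieties of
height $2$. Let $N_0$ and $N_1,N_2,N_3$ be the verbal subgroups that correspond to
these four varieties in the free group of countable rank of $\mathfrak W$. For
distinct $i,j\ge1$ we have $N_i\cap N_j=1$ and $N_iN_j=N_0$. So $N_0$ is abelian.
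Then $\mathfrak W$ is metabelian of finite exponent, and hence locally finite. As
noted in the Introduction, it has finitely many subvarieties, a contradiction.
\qed

\medskip
{\em Proof of Corollary \ref{C2}.} The dual of an interval consists of the fully
invariant subgroups of a countable free group that lie between two given ones.
It is algebraic and has at most countably many compact elements. Conversely, by
a theorem of Bergman (see \cite{GW01}), every distributive lattice with these
two properties is the lattice of two-sided ideals of a locally matricial algebra
of at most countable dimension over $\mathbb F_2$. These ideals are the
submodules of the algebra over the ring generated by its left and right
multiplications and the identity map. Apply Theorem \ref{T2}. \qed

\medskip
{\em Proof of Corollary \ref{C3}.} Fully invariant subgroups of the free group of
countable rank form an arithmetical family of sets of words. So the theory of the
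lattice reduces to second-order arithmetic.

For the converse, let $L$ be the dual of an interval. It is a complete lattice.
Call two atoms of $L$ adjacent if they are the only atoms below some
join-irreducible element. Consider the following first-order condition: for each
atom $e$, some element lies above all other atoms but not above $e$. If it holds,
then every set of atoms is exactly the set of atoms below its join. In that case
quantifiers over $L$ express quantifiers over arbitrary sets of vertices of the
graph of atoms.

Fix a countable graph in which $(\mathbb N,+,\times)$ is defined by first-order
formulas on a definable set of vertices \cite[Sect. 5.5]{Ho93}. Call an interval
{\em correct} if it satisfies the above condition and these formulas define in
its graph of atoms a model of the second-order Peano axioms. Correctness is a
first-order property of the two endpoints. Every correct interval interprets the
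standard model of second-order arithmetic, by fixed formulas.

It remains to find a correct interval. Order the vertices and edges of our graph
by incidence. The lattice of down-sets of this poset satisfies the condition, and
its graph of atoms is the given graph. It is also the submodule lattice of the
$\mathbb F_2$-space spanned by the poset, over the ring generated by the identity
and the matrix units that take an element to a smaller or equal one. By Theorem
\ref{T2} it is dual to an interval. Thus a sentence of second-order arithmetic is
true if and only if its translation holds in some correct interval. \qed

\begin{thebibliography}{99}

\bibitem{An99} M.I. Anokhin, {\em Embedding lattices in lattices of varieties of
groups}, Izv. Ross. Akad. Nauk Ser. Mat. {\bf 63} (1999), no. 4, 19--36.

\bibitem{BF21} E. Breuillard and K. Fujiwara, {\em On the joint spectral radius for
isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier
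{\bf 71} (2021), 317--391.

\bibitem{CDP90} M. Coornaert, T. Delzant and A. Papadopoulos, {\em G\'eom\'etrie et
th\'eorie des groupes}, Lecture Notes in Math. {\bf 1441}, Springer, 1990.

\bibitem{C14} R. Coulon, {\em On the geometry of Burnside quotients of torsion free
hyperbolic groups}, Internat. J. Algebra Comput. {\bf 24} (2014), 251--345;
arXiv:1302.6933.

\bibitem{C16} R. Coulon, {\em Partial periodic quotients of groups acting on a
hyperbolic space}, Ann. Inst. Fourier {\bf 66} (2016), 1773--1857.

\bibitem{CS21} R. Coulon and Z. Sela, {\em Equations in Burnside groups},
arXiv:2112.07409.

\bibitem{DG08} T. Delzant and M. Gromov, {\em Courbure m\'esoscopique et th\'eorie de
la toute petite simplification}, J. Topol. {\bf 1} (2008), 804--836.

\bibitem{GW01} K.R. Goodearl and F. Wehrung, {\em Representations of distributive
semilattices in ideal lattices of various algebraic structures}, Algebra
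Universalis {\bf 45} (2001), 71--102.

\bibitem{Gu19} S.V. Gusev, {\em On the ascending and descending chain conditions in
the lattice of monoid varieties}, Sib. \`Elektron. Mat. Izv. {\bf 16} (2019),
983--997.

\bibitem{Ho93} W. Hodges, {\em Model theory}, Cambridge Univ. Press, 1993.

\bibitem{IS04} S.V. Ivanov and A.M. Storozhev, {\em On varieties of groups in which
all periodic groups are abelian}, Contemp. Math. {\bf 360} (2004), 55--62.

\bibitem{J76} J. Je\v{z}ek, {\em Intervals in the lattice of varieties}, Algebra
Universalis {\bf 6} (1976), 147--158.

\bibitem{K83} Yu.G. Kleiman, {\em Some questions in the theory of varieties of
groups}, Math. USSR-Izv. {\bf 22} (1984), 33--65.

\bibitem{Ko12} P.A. Kozhevnikov, {\em On nonfinitely based varieties of groups of
large prime exponent}, Comm. Algebra {\bf 40} (2012), 2628--2644.

\bibitem{N67} H. Neumann, {\em Varieties of groups}, Springer, 1967.

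\bibitem{O85} A.Yu. Ol'shanskii, {\em Varieties in which all finite groups are
abelian}, Mat. Sb. {\bf 126} (1985), 59--82.

\bibitem{O89} A.Yu. Ol'shanskii, {\em Geometry of defining relations in groups},
Nauka, Moscow, 1989; English translation: Kluwer, 1991.

\bibitem{SVV09} L.N. Shevrin, B.M. Vernikov and M.V. Volkov, {\em Lattices of
semigroup varieties}, Russian Math. (Iz. VUZ) {\bf 53} (2009), no. 3, 1--28.

\end{thebibliography}

\end{document}
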